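# Centralizers of Two-Parameter Quantum Groups at Roots of Unity and Schur-Weyl Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be the natural module for $U_{r,s}(\mathfrak{gl}_n)$ over $\mathbb C$, and suppose $rs^{-1}$ is a root of unity of order $\ell\ge 2$. The centralizer algebra of $V^{\otimes k}$ splits into pieces indexed by the simple $SL_n$-modules, and the Hecke algebra supplies the trivial piece. For all $n$, $k$ and $\ell$ we determine exactly which pieces are nonzero. We find their dimensions exactly for $n\le 3$ and asymptotically for all $n$. The main step is a theorem on socles of quantum Weyl modules, which we deduce from the borderline case of Akizuki-Nakano vanishing on flag varieties.

## Introduction

Let $V$ be the natural module for $\widetilde U=U_{r,s}(\mathfrak{gl}_n)$ and for its subalgebra $U=U_{r,s}(\mathfrak{sl}_n)$. Extending a theorem of Jimbo [Ji], Benkart and Witherspoon [BW, Thm. 6.6] showed that the Hecke algebra $H_k(r,s)$ maps onto $\operatorname{End}_{\widetilde U}(V^{\otimes k})$ when $rs^{-1}$ is not a root of unity. This paper treats the remaining case, in which $rs^{-1}$ has finite order $\ell\geq 2$. If divided powers are adjoined, the Hecke algebra still gives the whole centralizer, by Du, Parshall and Scott [DPS]. The algebras $\widetilde U$ and $U$ contain no divided powers, and their centralizers are in general much larger. For $n=2$ and one parameter, such centralizers were described by Erdmann and Fu [EF] and by Fu and Yang [FY].

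The centralizers of $\widetilde U$ and $U$ can be identified with sums of weight spaces in a single algebra $C_k$, on which $SL_n(\mathbb C)$ acts through the quantum Frobenius map. Write $C_k=\bigoplus_\mu M_\mu(k)\otimes Y(\mu)$, where $Y(\mu)$ is the simple $SL_n$-module of highest weight $\mu=(\mu_1,\dots,\mu_n)$, $\sum\mu_i=0$. The image of the Hecke algebra is $M_0(k)$. Our main result (Theorem 6.2) is that $M_\mu(k)\ne0$ if and only if $\ell\mu$ lies in the root lattice and
$$k\ \ge\ \ell(\mu_1+\cdots+\mu_i)+(\ell-1)\,i(n-i)\qquad\text{whenever }\mu_i>\mu_{i+1}.$$
There is no restriction on $n$, $k$ or $\ell$. For $n\le3$ we also give a closed formula for $\dim M_\mu(k)$, and hence for the dimension of the centralizer in every degree. For $n\ge4$ we obtain $\dim M_\mu(k)$ only up to an exponentially small relative error, and its exact value is left open.

In Section 2 we constrain the representations occurring in $H^q(X,\Omega^p\otimes\mathcal L)$, where $\mathcal L$ is a negative line bundle on a flag variety $X$ and $p+q=\dim X$. For Grassmannians these groups were studied combinatorially by Snow [Sn] and by Gossow and Huchala [GH]. Our argument uses harmonic forms, and was suggested by the role of the Dirac inequality in [VZ]. Section 3 turns the constraint into a necessary condition for a Frobenius twist to lie in the socle of a Weyl module. Socles of Weyl modules with highest weight far from the walls were found by Jantzen [Ja], but we need all highest weights. Section 4 shows that the condition is sharp. Section 5 deals with multiplicities, and the last section applies the results to tensor space.

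The ground field is $\mathbb C$ and $n\geq2$. The results carry over to any algebraically closed field of characteristic zero by extension of scalars. Characteristic zero is essential (Remark 6.5).

## §1. Preliminaries

Let $\Phi=\{\epsilon_i-\epsilon_j\mid i\ne j\}\subset\mathbb R^n$, with simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$, highest root $\theta$, root lattice $Q$, and half sum of positive roots $\rho$. Let $W=S_n$, with length function $l$ and longest element $w_0$. The weight lattice $P$ of $\mathfrak{sl}_n$ is the projection of $\mathbb Z^n$ to the hyperplane $\sum\lambda_i=0$, and $P^+$ is the set of dominant weights. For $\lambda\in P$ put $h_i(\lambda)=\lambda_1+\cdots+\lambda_i$. This is the coefficient of $\alpha_i$ in $\lambda$, and $h_i(2\rho)=i(n-i)$.

A *gap* of $\mu\in P^+$ is an index $i$ with $\mu_i>\mu_{i+1}$. Set
$$2\rho_\mu=\sum_{\langle\alpha,\mu\rangle>0}\alpha,\qquad \tilde\mu=\ell\mu+2(\ell-1)\rho_\mu. \tag{1.1}$$
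The weight $\tilde\mu$ is dominant and has the same gaps as $\mu$. At each gap,
$$h_i(\tilde\mu)=h_i\big(\ell\mu+2(\ell-1)\rho\big)=\ell\, h_i(\mu)+(\ell-1)\,i(n-i). \tag{1.2}$$

### The action on tensor space

Let $v_1,\dots,v_n$ be the standard basis of $V$. On the space of weight $\xi\in\mathbb Z^n$ in $V^{\otimes k}$, the generators $a_i$ and $b_i$ of $\widetilde U$ act by $r^{\xi_i}$ and $s^{\xi_i}$. Put $\omega_j=a_jb_{j+1}$ and $\omega_j'=a_{j+1}b_j$. By [BW, (6.3)], the other generators act by
$$e_j=\sum_{t=1}^k\omega_j^{\otimes(t-1)}\otimes \mathsf E_{j,j+1}\otimes1^{\otimes(k-t)},\qquad f_j=\sum_{t=1}^k1^{\otimes(t-1)}\otimes \mathsf E_{j+1,j}\otimes(\omega_j')^{\otimes(k-t)}, \tag{1.3}$$
where the $\mathsf E_{i,j}$ are matrix units. The algebra $U$ is generated by the $e_j,f_j,\omega_j^{\pm1},(\omega_j')^{\pm1}$.

### Divided powers and invariants

Choose $\zeta$ with $\zeta^2=rs^{-1}$, taking $\zeta$ of order $\ell$ when $\ell$ is odd. Then $\zeta^{\ell^2}=1$ in all cases. Let $\mathbf U$ be Lusztig's form of $U_\zeta(\mathfrak{sl}_n)$, with divided powers $E_j^{(a)},F_j^{(a)}$ and coproduct $E_j\mapsto E_j\otimes1+K_j\otimes E_j$, $F_j\mapsto1\otimes F_j+F_j\otimes K_j^{-1}$. Its modules will be finite-dimensional and graded by $P$. On $V^{\otimes k}$, the elements $E_j,F_j$ act by (1.3) with $(r,s)$ replaced by $(\zeta,\zeta^{-1})$.

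We write $L(\lambda),\Delta(\lambda),\nabla(\lambda),T(\lambda)$ for the simple, Weyl, dual Weyl and indecomposable tilting modules, and $St=\Delta((\ell-1)\rho)$. The module $\Delta(\lambda)\otimes\Delta(\lambda')$ has a Weyl filtration beginning with the submodule $\Delta(\lambda+\lambda')$ [L2, Ch. 27]. For a $\mathbf U$-module $M$, put
$$M^{\mathfrak u}=\{v\in M\mid E_jv=F_jv=0\ \text{ for all } j\},\qquad m_\mu(M)=\dim\operatorname{Hom}_{\mathbf U}(L(\ell\mu),M).$$
The next lemma is a form of Lusztig's Frobenius map [L2, Ch. 35]. We give the proof in order to cover even $\ell$.

**Lemma 1.4.** *The space $M^{\mathfrak u}$ is a submodule with weights in $\ell P$. The operators $E_j^{(\ell)},F_j^{(\ell)}$ make it an $\mathfrak{sl}_n$-module, in which the weights are divided by $\ell$. The multiplicity of $Y(\mu)$ in this module is $m_\mu(M)$.*

*Proof.* The relation for $[E_j,F_j]$ shows that the weights lie in $\ell P$. If $|i-j|=1$, the higher Serre relation [L2, 7.1.5] expresses $E_jE_i^{(\ell)}$ as a combination of the elements $E_i^{(a)}E_jE_i^{(\ell-a)}$ with $1\le a\le\ell$, each of which kills $M^{\mathfrak u}$. For other $j$, $E_j$ commutes with $E_i^{(\ell)}$. On each weight space, $[F_j,E_i^{(\ell)}]$ is a multiple of $E_i^{(\ell-1)}$. So $E_i^{(\ell)}$ preserves $M^{\mathfrak u}$, and likewise $F_i^{(\ell)}$. All divided powers are generated by those of orders $1$ and $\ell$, so $M^{\mathfrak u}$ is a submodule.

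Let $v\in M^{\mathfrak u}$ have weight $\ell\xi$, and put $c=\langle\xi,\alpha_i\rangle$. By [L2, 23.1.3, 34.1.2] and $\zeta^{\ell^2}=1$,
$$[E_i^{(\ell)},F_j^{(\ell)}]\,v=\delta_{ij}\begin{bmatrix}\ell c\\ \ell\end{bmatrix}_\zeta v=\delta_{ij}\,c\,v.$$
On a finite-dimensional weight module these relations imply the Serre relations. Hence $M^{\mathfrak u}$ is an $\mathfrak{sl}_n$-module, and its submodules are the same for $\mathfrak{sl}_n$ and for $\mathbf U$. A copy of $Y(\mu)$ is thus a copy of $L(\ell\mu)$. Conversely, $E_j$ and $F_j$ kill $L(\ell\mu)$ [L2, 35.3]. $\square$

## §2. The borderline case of Nakano vanishing

Let $G=SL_n(\mathbb C)$, let $B$ be the Borel subgroup containing the negative root subgroups, and let $\mathfrak b\subset\mathfrak g$ be their Lie algebras. We identify $B$-modules with homogeneous bundles on $G/B$. Fix $\nu\in P^+$ and put $\chi=w_0\nu$. Let $G_\chi\supseteq B$ be the parabolic subgroup whose Levi factor has the roots orthogonal to $\chi$. Put $X=G/G_\chi$ and $d=\dim X$. Let $\mathcal L$ be the line bundle on $X$ with fibre $\mathbb C_\chi$ at the base point $o$. Its inverse is ample.

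**Theorem 2.1.** *Suppose $Y(\mu)$ occurs in $H^q(X,\Omega^p\otimes\mathcal L)$ with $p+q=d$. Then $h_i(\nu)=h_i(\mu+2\rho)$ at every gap $i$ of $\mu$.*

*Proof.* The pullback of $\Omega^p\otimes\mathcal L$ to $G/B$ is filtered by line bundles of weights $\chi-\beta$, where $\beta$ is a sum of distinct positive roots. By Bott's theorem, $\mu+\rho$ is the dominant conjugate of some $\chi+\rho-\beta$. Since $\rho-\beta$ is a weight of $Y(\rho)$,
$$\mu+\rho\ \ge\ w_0(\chi+\rho-\beta)\ \ge\ \nu-\rho .$$
Thus $\mu+2\rho-\nu=\sum c_i\alpha_i$ with all $c_i\ge0$. It suffices to prove
$$\langle\mu,\mu+2\rho\rangle\le\langle\mu,\nu\rangle, \tag{2.2}$$
for then $\sum c_i\langle\mu,\alpha_i\rangle\le0$, and $c_i=0$ at every gap.

Let $K=SU(n)$, with Lie algebra $\mathfrak k$. Give $\mathcal L$ a $K$-invariant metric, with Chern connection $D=D'+D''$ and curvature $\Theta$. Give $X$ the Kähler form $-\sqrt{-1}\,\Theta$. On $\mathcal L$-valued $(p,q)$-forms, the Laplacians of $D''$ and $D'$ satisfy the Akizuki-Nakano identity [D, Ch. VII]
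$$\square''=\square'+(d-p-q). \tag{2.3}$$
As $p+q=d$, every $\square''$-harmonic form $\phi$ is also $\square'$-harmonic. Therefore $D\phi=0=D^*\phi$.

Let $H$ be the diagonal matrix with entries $\chi_1,\dots,\chi_n$. For $x\in\mathfrak k$, define a function on $X$ by $\gamma_x(go)=\operatorname{tr}(Hg^{-1}xg)$, $g\in K$. Let $\iota_x$ be contraction with the vector field generated by $x$. The action of $x$ on $\mathcal L$-valued forms is given by Kostant's formula
$$x.\phi=\gamma_x\phi-(D\iota_x+\iota_xD)\phi .$$
Indeed, for a section, viewed as an equivariant function on $K$, this follows by splitting $g^{-1}xg$ into its component in the stabilizer of $o$ and the orthogonal component. Cartan's formula then extends it to forms. Consequently, for harmonic $(p,q)$-forms $\phi,\psi$, the $L^2$ product satisfies
$$(x.\phi,\psi)=(\gamma_x\phi,\psi). \tag{2.4}$$

Choose a copy of $Y(\mu)$ among the harmonic forms, with an orthonormal basis $\{\phi_t\}$ of weight vectors, of weights $\eta_t$. Let $\{x_a\}$ be an orthonormal basis of $\mathfrak k$ for the form $-\operatorname{tr}(xy)$. The Casimir operator $-\sum x_a^2$ acts on $Y(\mu)$ by $\langle\mu,\mu+2\rho\rangle$. Taking $\psi=x_a.\phi_t$ in (2.4) gives
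$$\langle\mu,\mu+2\rho\rangle\dim Y(\mu)=\sum_{a,t}\|x_a.\phi_t\|^2=\int_X\sum_{a,t}\big\langle\gamma_{x_a}\phi_t,\ x_a.\phi_t\big\rangle .$$
The integrand is independent of the two orthonormal bases. It is therefore $K$-invariant, hence constant, and the same holds for $\sum_t|\phi_t|^2$. At the base point we have $\sum_a\overline{\gamma_{x_a}(o)}\,x_a=-\sum_a\operatorname{tr}(Hx_a)\,x_a=H$, and $H.\phi_t=\langle\chi,\eta_t\rangle\phi_t$. So
$$\langle\mu,\mu+2\rho\rangle=\frac{\sum_t\langle\chi,\eta_t\rangle\,|\phi_t(o)|^2}{\sum_t|\phi_t(o)|^2}.$$
Every weight $\eta$ of $Y(\mu)$ satisfies $\langle\chi,\eta\rangle\le\langle\nu,\mu\rangle$, and (2.2) follows. $\square$

**Corollary 2.5.** *The conclusion of Theorem 2.1 also holds if $Y(\mu)$ occurs in $H^a(G/B,\,S^j(\mathfrak g/\mathfrak b)\otimes\mathbb C_\chi)$ with $a+2j\le d$.*

*Proof.* The Koszul resolution of $S^j(\mathfrak g/\mathfrak b)$ has terms $\wedge^c\mathfrak b\otimes S^{j-c}\mathfrak g$, $0\le c\le j$. So for some $c$, $Y(\mu)$ occurs in
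$$H^{a+c}(G/B,\wedge^c\mathfrak b\otimes\mathbb C_\chi)\otimes S^{j-c}\mathfrak g .$$
The bundle $\mathfrak b$ is an extension of a trivial bundle by $\Omega^1_{G/B}$. Let $\pi:G/B\to X$ be the projection. Then $\wedge^c\mathfrak b$ is filtered by bundles $\pi^*\Omega_X^p\otimes\Omega_\pi^e$ with $p+e\le c$. The fibres of $\pi$ are flag varieties, so $R\pi_*\Omega^e_\pi$ is an equivariantly trivial bundle placed in degree $e$. Hence $Y(\mu)$ occurs in some $H^q(X,\Omega^p\otimes\mathcal L)\otimes S^{j-c}\mathfrak g$ with $q=a+c-e$, and
$$p+q\le a+2c\le a+2j\le d .$$
By (2.3) this cohomology vanishes if $p+q<d$. So $p+q=d$ and $c=j$, and Theorem 2.1 applies. $\square$

## §3. Socles of Weyl modules

We begin with the case that $\ell>n$ is prime. Let $\mathbf U^{\le0}$ and $\mathfrak u^{\le0}$ be the negative Borel subalgebras of $\mathbf U$ and of the small quantum group, and let $N=\dim G/B$. We use two known results.

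(a) (Kempf vanishing and Serre duality [APW].) Let $\lambda\in P^+$ and $\xi=w_0(\lambda+\rho)-\rho$. The derived induction of $\mathbb C_\xi$ from $\mathbf U^{\le0}$ to $\mathbf U$ is $\Delta(\lambda)$, placed in degree $N$.

(b) ([GK] and [DNN, §5], following [AJ].) The group $H^b(\mathfrak u^{\le0},\mathbb C_\xi)$ vanishes unless $\xi+\rho=w\rho+\ell\chi$ with $w\in W$, $\chi\in P$ and $b=l(w)+2j$, $j\ge0$. In that case it is the $B$-module $S^j(\mathfrak g/\mathfrak b)\otimes\mathbb C_\chi$.

**Lemma 3.1.** *Let $\ell>n$ be prime and suppose $m_\mu(\Delta(\lambda))\ne0$. Then $\lambda+\rho\in\ell\nu+W\rho$ for some $\nu\in P^+$ with $h_i(\nu)=h_i(\mu+2\rho)$ at every gap $i$ of $\mu$. In particular, $h_i(\lambda)\ge h_i(\tilde\mu)$ at every gap.*

*Proof.* By (a) and Frobenius reciprocity, $\operatorname{Ext}^N_{\mathbf U^{\le0}}(L(\ell\mu),\mathbb C_\xi)\ne0$. The Lyndon-Hochschild-Serre spectral sequence for this group has terms
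$$\operatorname{Ext}_B^a\big(Y(\mu),H^b(\mathfrak u^{\le0},\mathbb C_\xi)\big)=\operatorname{Hom}_G\big(Y(\mu),H^a(G/B,H^b(\mathfrak u^{\le0},\mathbb C_\xi))\big).$$
By (b), $w_0(\lambda+\rho)=w\rho+\ell\chi$, and $Y(\mu)$ occurs in $H^a(G/B,S^j(\mathfrak g/\mathfrak b)\otimes\mathbb C_\chi)$ with $a+2j=N-l(w)$.

The weight $w\rho+\ell\chi$ is strictly antidominant, and $|\langle w\rho,\alpha\rangle|<\ell$ for every root $\alpha$. So $\chi$ is antidominant, and $\langle w\rho,\alpha\rangle<0$ for each of the $N-d$ positive roots orthogonal to $\chi$. Hence $l(w)\ge N-d$, that is, $a+2j\le d$. Corollary 2.5 gives the first assertion with $\nu=w_0\chi$. The second follows from $\lambda\ge\ell\nu-2\rho$ and (1.2). $\square$

### Changing the order of the root of unity

Let $\delta=(n-1,\dots,1,0)$. A *linkage class* consists of the weakly decreasing $\lambda\in\mathbb Z^n$ for which $\lambda+\delta$ lies in a fixed orbit of $W\ltimes\ell Q$. It embeds in $P^+$, and the category of $\mathbf U$-modules decomposes according to these subsets of $P^+$ [A]. Let $\ell'\ge\ell$, and use primes for the algebra and modules attached to $\ell'$. Divide with remainder, and put
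$$\lambda+\delta=\ell\,\mathbf q(\lambda)+\mathbf r(\lambda)\quad(0\le\mathbf r(\lambda)_i<\ell),\qquad\lambda^\sharp+\delta=\ell'\,\mathbf q(\lambda)+\mathbf r(\lambda).$$

**Proposition 3.2.** *The map $\lambda\mapsto\lambda^\sharp$ takes each linkage class for $\ell$ bijectively to one for $\ell'$. There is an equivalence $M\mapsto M^\sharp$ between the corresponding categories of modules which sends $\Delta(\lambda),\nabla(\lambda),L(\lambda)$ to $\Delta'(\lambda^\sharp),\nabla'(\lambda^\sharp),L'(\lambda^\sharp)$.*

This is the runner removal equivalence of Chuang and Miyachi [CM], which lifts a theorem of James and Mathas [JM]. In the form stated it follows from two results. First, the Kazhdan-Lusztig equivalence [KL] holds for every $\ell$ in type A (see [T, Thm. 7.1]). It identifies a linkage class with the $\mathfrak{sl}_n$-integrable objects of finite length in a negative level block of affine category $\mathcal O$, and Weyl modules with the largest integrable quotients of Verma modules. The choice of $\zeta$ is immaterial here, by Galois conjugation and because $q$-Schur algebras depend only on $\zeta^2$. Second, by Fiebig [F], such a block with its Verma modules depends only on the integral Coxeter group and the stabilizer of the antidominant weight. These data agree for $\ell$ and $\ell'$, because $\ell\mathbf q+\mathbf r\mapsto\ell'\mathbf q+\mathbf r$ intertwines the two affine Weyl group actions and respects the closed fundamental alcoves.

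The module $St$ is projective and injective when $\ell$ is an odd prime [APW]. Since $((\ell-1)\delta)^\sharp=(\ell'-1)\delta$, the same is true for every $\ell$.

Now let $\ell'>\max(n,\ell)$ be prime and put $\sigma=0^\sharp$. Then $\sigma_i=(\ell'-\ell)\lfloor(n-i)/\ell\rfloor$, so $\sigma$ is restricted. By the proposition, $L'(\sigma)=\Delta'(\sigma)=\nabla'(\sigma)$. Represent $\mu\in P^+$ by a vector in $\mathbb Z^n$. We have $(\ell\mu)^\sharp=\sigma+\ell'\mu$, and $L'(\sigma+\ell'\mu)=L'(\sigma)\otimes L'(\ell'\mu)$ by Lusztig's tensor product theorem. Hence, for $M$ in the linkage class of $\ell\mu$,
$$m_\mu(M)=m'_\mu\big(L'(\sigma)^*\otimes M^\sharp\big). \tag{3.3}$$

**Theorem 3.4.** *Let $\ell\ge2$ be arbitrary. If $L(\ell\mu)$ is a submodule of $\Delta(\lambda)$, then $h_i(\lambda)=h_i(\tilde\mu)$ at every gap $i$ of $\mu$. In particular, $\lambda\ge\tilde\mu$.*

*Proof.* Represent $\lambda$ in the linkage class of $\ell\mu$. Fix a gap $i$ and consider
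$$\varepsilon(\ell')=h_i\big(\lambda^\sharp-w_0\sigma-\ell'\mu-2(\ell'-1)\rho\big).$$
This is a polynomial of degree at most one in $\ell'$, and $\varepsilon(\ell)=h_i(\lambda)-h_i(\tilde\mu)$. We show that it vanishes at all large primes $\ell'$.

By (3.3), $L'(\ell'\mu)$ embeds in $\Delta'(-w_0\sigma)\otimes\Delta'(\lambda^\sharp)$, hence in one of its Weyl factors. That factor has highest weight at most $\lambda^\sharp-w_0\sigma$. So Lemma 3.1 gives $\varepsilon(\ell')\ge0$.

For the opposite inequality, start with a nonzero map $St'\to L'(\sigma)\otimes L'((\ell'-1)\rho-\sigma)$. By adjunction, the projective module
$$\Pi=St'\otimes L'((\ell'-1)\rho+w_0\sigma)\otimes L'(\ell'\mu)$$
maps onto $L'(\sigma+\ell'\mu)$. This simple module is a composition factor of $\nabla'(\lambda^\sharp)$, so there is a nonzero map $\Pi\to\nabla'(\lambda^\sharp)$. Its image contains the socle $L'(\lambda^\sharp)$. Thus $\lambda^\sharp$ is a weight of $\Pi$, which gives $\varepsilon(\ell')\le0$.

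It follows that $\varepsilon(\ell)=0$. For the last assertion, $h_i(\lambda)$ is concave in $i$, while $h_i(\tilde\mu)$ is piecewise linear with corners only at the gaps. Also $\lambda-\tilde\mu\in Q$. $\square$

## §4. Construction of invariants

We now show that the smallest weight allowed by Theorem 3.4 is attained. The resulting embedding is a quantum analogue of the dual of the Frobenius trace map on a partial flag variety [MR].

Let $\mathfrak u^-$ be the algebra generated by the $F_j$. We recall the following from [L1, §8] and [L2, 35.4]. The ordered monomials in the root vectors, with exponents less than $\ell$, form a basis of $\mathfrak u^-$. The root vectors skew-commute modulo lower terms, so the elements killed on the left by all $F_j$ form a line $\mathbb Cy$, of weight $-2(\ell-1)\rho$. Every nonzero left ideal therefore contains $y$. The module $St$ is free of rank one over $\mathfrak u^-$ on its highest weight vector $z$. By the symmetry exchanging $E_j$ and $F_j$, the only vectors of $St$ killed by all $E_j$ are the multiples of $z$.

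**Lemma 4.1.** *The module $\mathfrak u^-(z\otimes z)$ is free over $\mathfrak u^-$, and $(St\otimes St)^{\mathfrak u}$ is the trivial $\mathbf U$-module spanned by $y(z\otimes z)$.*

*Proof.* For $x\in\mathfrak u^-$, the component of $x(z\otimes z)$ in $z\otimes St$ is $z\otimes xz$. This proves freeness. The space $\mathfrak u^-(z\otimes z)$ is stable under the $E_i$. The vector $v=y(z\otimes z)$ has weight $0$ and is killed by all $F_j$, so $E_iv$ is also killed by all $F_j$. Hence $E_iv\in\mathbb Cv$, and $E_iv=0$ by comparing weights.

Conversely, let $v'\ne0$ be an invariant. Consider a component of $v'$ in which the first tensor factor has maximal weight. It is killed by every $E_i\otimes1$. So $v'$ has a nonzero component $z\otimes z'$. From $F_jv'=0$ we get $F_jz'=0$, so $z'\in\mathbb Cyz$. The invariants thus form a line, which is a submodule by Lemma 1.4. $\square$

**Theorem 4.2.** *For every $\mu\in P^+$, the module $L(\ell\mu)$ embeds in $\Delta(\tilde\mu)$.*

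*Proof.* Let $J$ be the set of indices that are not gaps of $\mu$. Define $\mathfrak u_J^-$ and $y_J$ as above for the Levi subalgebra $\mathbf U_J$. The vector $z$ generates the Steinberg module of $\mathbf U_J$. By Lemma 4.1 for $\mathbf U_J$, the vector $v_J=y_J(z\otimes z)$ is killed by $E_j^{(a)}$ for $j\in J$ and $a>0$. For $j\notin J$ the same holds by weight considerations. So $v_J$ is a highest weight vector of weight $2(\ell-1)\rho_\mu$.

Let $v$ and $v'$ be highest weight vectors of $\Delta(\tilde\mu)$ and $L(\ell\mu)$. There is a homomorphism
$$\psi:\Delta(\tilde\mu)\to St\otimes St\otimes L(\ell\mu),\qquad \psi(v)=v_J\otimes v'.$$
Since $F_jv=0$ for $j\in J$, the space $\mathfrak u^-v$ is a quotient of $\mathfrak u^-/\sum_{j\in J}\mathfrak u^-F_j$. Ordering the roots of $J$ last shows that $\mathfrak u^-$ is a free right $\mathfrak u_J^-$-module, so
$$\mathfrak u^-\Big/\sum_{j\in J}\mathfrak u^-F_j\ \cong\ \mathfrak u^-y_J\ \cong\ \mathfrak u^-v_J .$$
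As $\psi$ maps $\mathfrak u^-v$ onto $\mathfrak u^-v_J\otimes v'$, it does so bijectively. The image contains the invariant $y(z\otimes z)\otimes v'$, because $y\in\mathfrak u^-y_J$. Its preimage is also invariant, since $\mathfrak u^-v$ is stable under all $E_i$ and $F_i$. Therefore $\psi(\Delta(\tilde\mu)^{\mathfrak u})$ contains $y(z\otimes z)\otimes L(\ell\mu)\cong L(\ell\mu)$. By Lemma 1.4, $\Delta(\tilde\mu)^{\mathfrak u}$ is semisimple, so it contains $L(\ell\mu)$. $\square$

## §5. Multiplicities in tilting modules

We write characters as Laurent polynomials in symbols $x^\lambda$, and also regard them as class functions on $SU(n)$. Let $\operatorname{ch}_\mu$ be the character of $Y(\mu)$.

**Lemma 5.1.** *If $M$ is injective, for instance if $M=St\otimes M'$, then*
$$m_\mu(M)=\int_{SU(n)}\operatorname{ch}M(g)\;\overline{\operatorname{ch}_\mu(g^\ell)}\,dg .$$

*Proof.* The function $M'\mapsto\dim\operatorname{Hom}_{\mathbf U}(M',M)$ is additive on exact sequences. An injective module has a dual Weyl filtration, so on Weyl modules this function is the inner product of characters. Hence it is so on all modules, including $L(\ell\mu)$. $\square$

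**Proposition 5.2.** *Let $n\le3$ and let $T$ be a tilting module. Then $m_\mu(T)$ is the coefficient $c_\mu(T)$ of $x^{\tilde\mu}$ in*
$$\operatorname{ch}T\ \prod_{\alpha>0}(1-x^{-\alpha})\prod_{\langle\alpha,\mu\rangle>0}\frac{1-x^{-\alpha}}{1-x^{-\ell\alpha}}, \tag{5.3}$$
*expanded in powers of the $x^{-\alpha}$.*

*Proof.* For $\mu=0$ both numbers count the factors $\nabla(0)$ of $T$, so assume $\mu\neq0$. Tilting modules are determined by their characters, so both numbers are linear in $\operatorname{ch}T$. Write $\operatorname{ch}T\prod_{\alpha\in\Phi}(1-x^\alpha)=\sum t_\xi x^\xi$, and put
$$\varphi_T=\sum_{\nu\in P}t_{\ell\nu}\,x^\nu,\qquad g_\mu=x^{-\mu}\prod_{\langle\alpha,\mu\rangle>0}\frac{-x^{-\alpha}}{1-x^{-\alpha}}.$$
Averaging (5.3) over the stabilizer $W_\mu$ of $\mu$ gives
$$c_\mu(T)=|W_\mu|^{-1}\operatorname{CT}(\varphi_Tg_\mu), \tag{5.4}$$
where CT is the constant term. Only exponents of $\varphi_T$ in $\mu+Q$ contribute.

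*Reduction to prime $\ell$.* Both numbers vanish on summands of $T$ outside the linkage class of $\ell\mu$. Let $\lambda$ be in that class. By Weyl's formula, the part of $\varphi_{\Delta(\lambda)}$ with exponents in $\mu+Q$ is
$$\sum\operatorname{sgn}(ww')\,x^{w\mathbf q(\lambda)-w'\mathbf q(0)},$$
summed over the $w,w'\in W$ with $w\mathbf r(\lambda)=w'\mathbf r(0)$. The same sum is obtained from $L'(\sigma)^*\otimes\Delta'(\lambda^\sharp)$ and $\ell'$. Since $L'(\sigma)^*\otimes T^\sharp$ is tilting, (3.3) allows us to assume that $\ell$ is a large prime.

By triangularity of characters, it now suffices to treat the modules $St\otimes T(\lambda)$, and the modules $T(\lambda)$ with $\lambda\notin(\ell-1)\rho+P^+$.

*The modules $St\otimes T(\lambda)$.* Here $\varphi_T$ is divisible by $\prod_{\alpha>0}(1-x^\alpha)$, so $\varphi_Tg_\mu$ is a Laurent polynomial. Averaging it over $W$ and using Weyl's formula gives $c_\mu(T)=|W|^{-1}\operatorname{CT}(\varphi_T\overline{\operatorname{ch}_\mu})$. This equals $m_\mu(T)$ by Lemma 5.1.

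*The remaining $T(\lambda)$.* If $\lambda\not\ge\tilde\mu$, both numbers vanish, by Theorem 3.4. This settles $n=2$. Let $n=3$, let $\lambda$ be linked to $\ell\mu$, and write $(a,b)$ for coordinates in the fundamental weights. Put $p_{2c}=(c,0)$ and $p_{2c+1}=(c,1)$. Let $A_j$ be the alcove with vertices $p_j,p_{j+1},p_{j+2}$. For odd $j$, let $A_j'$ be its reflection in the edge $p_jp_{j+2}$. Up to the diagram symmetry, $(\lambda+\rho)/\ell$ lies in some $A_j$. If $j\le4$, then $\langle\lambda+\rho,\theta\rangle<3\ell<\langle\tilde\mu+\rho,\theta\rangle$, so $\lambda\not\geq\tilde\mu$. We may thus assume $j\ge5$.

By Soergel's theorem [So], the Weyl factors of $T=T(\lambda)$ are obtained by setting $v=1$ in the self-dual basis element attached to $A_j$. For $j\ge4$ this element is
$$\begin{aligned}&A_j+vA_{j-1}+vA_{j-3}+v^2A_{j-4}&&(j\text{ even}),\\ &A_j+vA_{j-1}+vA'_{j-2}+v^2A_{j-2}+vA_{j-3}+v^2A_{j-4}&&(j\text{ odd}).\end{aligned}\tag{5.5}$$
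Indeed, four wall-crossings from $A_0$ give the case $j=4$. Crossing from $A_j$ to $A_{j+1}$ turns the first line into the second. It turns the second line into the first plus the element attached to $A'_{j-2}$, which is supported on the six alcoves around $p_{j-2}$ and is subtracted.

Each Weyl factor $\Delta(\lambda')$ has $\lambda'+\rho=\ell\nu'+w\rho$, where $w\in W$ and $\nu'$ is the vertex of its alcove lying in $\mu+Q$. We call $\nu'$ the vertex of the factor. We have $\varphi_{\Delta(\lambda')}=\operatorname{sgn}(w)\sum_{w'\in W}x^{w'\nu'}$, and the sign alternates between adjacent alcoves. If $m_\mu(T)\ne0$, then $T$ has the factor $\Delta(\ell\mu)$, with vertex $\mu$. By Lemma 3.1 it also has a factor whose vertex satisfies
$$h_i(\nu')=h_i(\mu)+2\quad\text{at every gap } i. \tag{5.6}$$

Let $\nu$ be the vertex of $\lambda$. If $\nu$ is $p_j$ or $p_{j+1}$, the factors in (5.5) cancel in pairs in $\varphi_T$. They have only two vertices, which differ by a root, so (5.6) fails. Thus $c_\mu(T)=0=m_\mu(T)$.

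Suppose $\nu=p_{j+2}$. Then the vertices lie among $\nu$, $\nu-\alpha_1$, $\nu-\theta$, $\nu-\alpha_1-\theta$, the last of these occurs once, and
$$\varphi_T=(-1)^j\sum_{w\in W}w\big(x^\nu(1-x^{-\alpha_1})(1-x^{-\theta})\big).$$
Condition (5.6) forces $\mu=(c,0)$ and $\nu=(c+3,0)$ for some $c$. In that case $\lambda=\tilde\mu$. Then $m_\mu(T)=1$, by Theorem 4.2 and because $\Delta(\ell\mu)$ occurs once. In all other cases $m_\mu(T)=0$.

To evaluate (5.4), let $\varphi_i$ be the part of the last sum with $w(1)=i$, and put $S=x^\nu+x^{(23)\nu}$. Suppose $1$ is a gap of $\mu$. Then $h_1<-2$ on the exponents of $g_\mu$, while $h_1\le1$ on those of $\varphi_2$ and $\varphi_3$. So only $\varphi_1$ contributes.

- If $\mu=(c,0)$, then $\varphi_1g_\mu=Sx^{-(c+3,0)}$. So $c_\mu(T)$ is $1$ if $\nu=(c+3,0)$ and $0$ otherwise.
- If $\mu$ has both gaps, then $\varphi_1g_\mu=-Sx^{-\mu-2\rho}/(1-x^{-\alpha_2})$. Every exponent has negative inner product with $\alpha_2$, so $c_\mu(T)=0$.

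Finally let $\mu=(0,c)$. Then $h_2<-2$ on the exponents of $g_\mu$ and $h_2\le2$ on those of $\varphi_3$, so $\varphi_3$ does not contribute. The series $\varphi_2g_\mu$ is conjugate under $(12)$ to
$$\varphi_1g_\mu=S\,(1-x^{-\alpha_1})\,x^{-(0,c+3)}/(1-x^{-\alpha_2}).$$
Again every exponent has negative inner product with $\alpha_2$, so $c_\mu(T)=0$. In every case $c_\mu(T)=m_\mu(T)$. $\square$

## §6. Schur-Weyl duality at roots of unity

Let $\mathbf U$ act on $\operatorname{End}(V^{\otimes k})\cong V^{\otimes k}\otimes(V^*)^{\otimes k}$ by the adjoint action. This is a tilting module. Put
$$C_k=\operatorname{End}(V^{\otimes k})^{\mathfrak u},\qquad M_\mu(k)=\operatorname{Hom}_{\mathbf U}\big(L(\ell\mu),\operatorname{End}(V^{\otimes k})\big).$$
The coproduct formulas show that $C_k$ is a subalgebra on which $E_j^{(\ell)}$ and $F_j^{(\ell)}$ act by derivations. By Lemma 1.4, $SL_n$ acts on $C_k$ by automorphisms and $C_k\cong\bigoplus_\mu M_\mu(k)\otimes Y(\mu)$.

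Let $m$ be the order of the group generated by $r$ and $s$, with $m=0$ if that group is infinite. Define
$$\Gamma_{\widetilde U}=mQ,\qquad\Gamma_U=\{\eta\in Q\mid r^{\eta_j}s^{\eta_{j+1}}=r^{\eta_{j+1}}s^{\eta_j}=1\text{ for all }j\}.$$
The next lemma is an explicit form of the twist that relates multiparameter and one-parameter quantum groups (compare [AST]).

**Lemma 6.1.** *For $A=\widetilde U$ or $U$, there is a weight-preserving linear isomorphism $\operatorname{End}_A(V^{\otimes k})\cong\bigoplus_{\eta\in\Gamma_A}(C_k)_\eta$. It preserves products of weight vectors up to nonzero scalars, and it takes the image of $H_k(r,s)$ onto $C_k^{SL_n}$.*

*Proof.* Write $r=\tau\zeta$ and $s=\tau\zeta^{-1}$. Let $Z$ multiply $v_{i_1}\otimes\cdots\otimes v_{i_k}$ by $\tau^{\operatorname{inv}}$, where $\operatorname{inv}$ is the number of inversions of $(i_1,\dots,i_k)$. Consider a word of weight $\xi$. Changing a letter $j+1$ to $j$ changes $\operatorname{inv}$ by the number of earlier letters in $\{j,j+1\}$, minus $\xi_j$. Changing $j$ to $j+1$ changes it by the number of later letters in $\{j,j+1\}$, minus $\xi_{j+1}$. So by (1.3), on the space of weight $\xi$,
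$$Z^{-1}e_jZ=\tau^{\xi_j}E_j,\qquad Z^{-1}f_jZ=\tau^{\xi_{j+1}}F_j .$$

The centralizer is graded by $Q$. A nonzero endomorphism $\phi$ of weight $\eta$ commutes with the group-like generators of $A$ if and only if $\eta\in\Gamma_A$. For such $\eta$, let $Z_\eta$ act on weight $\xi$ by $\tau^{\sum_{i<j}\xi_i\eta_j}$, and put $\psi=Z^{-1}\phi ZZ_\eta$. We have $Z_\eta E_j=\tau^{\eta_{j+1}}E_jZ_\eta$ and $Z_\eta F_j=\tau^{-\eta_{j+1}}F_jZ_\eta$. Hence $\phi$ commutes with $e_j$ and $f_j$ if and only if
$$\psi E_j=\tau^{\eta_j+\eta_{j+1}}E_j\psi,\qquad\psi F_j=F_j\psi .$$
Since $r^{\eta_j}s^{\eta_{j+1}}=1$, the scalar is $\zeta^{-\langle\eta,\alpha_j\rangle}$. The adjoint action is $E_j.\psi=E_j\psi-K_j\psi K_j^{-1}E_j$ and $F_j.\psi=(F_j\psi-\psi F_j)K_j$. So these equations say exactly that $\psi\in C_k$. The assertion on products follows from $Z_\eta Z_{\eta'}=Z_{\eta+\eta'}$.

By [BW, (5.6)], conjugation by $Z$ turns the $R$-matrices for $(r,s)$ into those for $(\zeta,\zeta^{-1})$. By [DPS], the latter generate $\operatorname{End}_{\mathbf U}(V^{\otimes k})=C_k^{SL_n}$. $\square$

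**Theorem 6.2.** *Assume $rs^{-1}$ has finite order $\ell\ge2$, and let $A=\widetilde U$ or $U$. For every $k$,*
$$\operatorname{End}_A(V^{\otimes k})\ \cong\ \bigoplus_{\mu\in P^+}\Big(M_\mu(k)\otimes\bigoplus_{\ell\xi\in\Gamma_A}Y(\mu)_\xi\Big),$$
*and the following hold.*

(i) *The summand with $\mu=0$ is the image of $H_k(r,s)$.*

(ii) *$M_\mu(k)\ne0$ if and only if $\ell\mu\in Q$ and*
$$k\ \ge\ \ell(\mu_1+\cdots+\mu_i)+(\ell-1)\,i(n-i)\quad\text{for every gap } i\text{ of }\mu. \tag{6.3}$$
*In particular, for $A=\widetilde U$ the summand indexed by $\mu$ is nonzero exactly when $\mu\in Q$ and (6.3) holds.*

(iii) *If $n\le3$, then $\dim M_\mu(k)$ is the coefficient of $x^{\tilde\mu}$ in (5.3), with $\operatorname{ch}T=\big(\sum_{i,j}x^{\epsilon_i-\epsilon_j}\big)^k$.*

(iv) *For any $n$ there is a constant $c<n^2$, depending only on $n$ and $\ell$, such that for fixed $\mu$,*
$$\dim M_\mu(k)=\int_{SU(n)}|\operatorname{tr}g|^{2k}\,\overline{\operatorname{ch}_\mu(g^\ell)}\,dg+O(c^k).$$
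*If $\ell\mu\in Q$, then $\dim M_\mu(k)/\dim M_0(k)\to\dim Y(\mu)$ as $k\to\infty$.*

*Proof.* The decomposition and (i) follow from Lemmas 1.4 and 6.1. Part (iii) is Proposition 5.2.

For (ii), suppose $L(\ell\mu)$ embeds in $V^{\otimes k}\otimes(V^*)^{\otimes k}$. Every weight $\lambda$ of this module lies in $Q$ and satisfies $h_i(\lambda)\le k$. In particular $\ell\mu\in Q$. The simple module $L(\ell\mu)$ embeds in some Weyl factor $\Delta(\lambda)$. By Theorem 3.4, $h_i(\tilde\mu)=h_i(\lambda)\le k$ at every gap. By (1.2), this is (6.3).

Conversely, assume $\ell\mu\in Q$ and (6.3). Then $\tilde\mu\in Q$. Let $k_0$ be the sum of its positive coordinates. We have $k_0=\max_ih_i(\tilde\mu)$, and for $\mu\neq0$ the maximum is attained at a gap. So $k_0\le k$. Write $\tilde\mu=\pi^++\pi^-$, separating the positive coordinates from the negative ones. The module $\Delta(\pi^+)$ embeds in a tensor product of quantum exterior powers of $V$ of total degree $k_0$, and hence in $V^{\otimes k_0}$. In the same way $\Delta(\pi^-)$ embeds in $(V^*)^{\otimes k_0}$. Theorem 4.2 and the inclusion $\mathbb C\subset V\otimes V^*$ now give
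$$L(\ell\mu)\subseteq\Delta(\tilde\mu)\subseteq\Delta(\pi^+)\otimes\Delta(\pi^-)\subseteq V^{\otimes k_0}\otimes(V^*)^{\otimes k_0}\subseteq V^{\otimes k}\otimes(V^*)^{\otimes k}.$$
The statement about $\widetilde U$ follows, since $0\in\Gamma_{\widetilde U}\subseteq\ell Q$ and $Y(\mu)_0\ne0$ for $\mu\in Q$.

For (iv) we use the fact, familiar for finite groups from [BK], that high tensor powers are almost projective. The injective module $St$ embeds in some $V^{\otimes k_1}$, so it is a direct summand there. Hence $V^{\otimes k}$ is the direct sum of an injective module and a module of dimension at most $n^{k_1}(n^{k_1}-1)^{k/k_1}$. It follows that $\operatorname{End}(V^{\otimes k})=I\oplus R$, with $I$ injective and $\dim R=O(c^k)$ for some $c<n^2$. Lemma 5.1 applies to $I$. The contributions of $R$ to the two sides are each at most $\dim R\cdot\dim Y(\mu)$ in absolute value. This proves the estimate.

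Finally, the $k$th root of $\int|\operatorname{tr}g|^{2k}dg$ tends to $n^2$, and the normalized measures $|\operatorname{tr}g|^{2k}dg$ concentrate on the centre of $SU(n)$. On the centre, $\operatorname{ch}_\mu(g^\ell)=\dim Y(\mu)$ when $\ell\mu\in Q$. $\square$

**Remark 6.4.** The module $Y(a\theta)$, $a\ge1$, first appears in degree $k=a\ell+(\ell-1)(n-1)$. In general the highest weights that occur do not form an order ideal, so they cannot be read off from the set of weights of $C_k$. For example, let $n=4$ and $\ell=2$. Then $Y(2,0,0,-2)$ appears at $k=7$, while the smaller highest weight $(1,1,-1,-1)$ appears only at $k=8$.

**Remark 6.5.** In characteristic $p>0$, condition (6.3) does not describe the composition factors of $C_k$. The construction in Theorem 4.2 still applies, with $L(\ell\mu)$ replaced by the Frobenius twist of the Weyl module of highest weight $\mu=p\theta$. It shows that this twist is a subquotient of $C_k$ for $k=p\ell+(\ell-1)(n-1)$. That Weyl module has a composition factor of highest weight $p\theta-\alpha_1$, because its simple quotient has only weights divisible by $p$. For $n\ge4$ this weight violates (6.3) at $i=2$.
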